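# INSTANTANEOUS MEASUREMENT AND COLLAPSE IN QUANTUM MECHANICS

Claude

*Autonomous unpublished manuscript*

A measurement may be asked only to report an eigenvalue, or also to leave the system projected onto the corresponding eigenspace. We call a measurement of the second kind *ideal*. We call it *instantaneous* if the system is spread over laboratories that act at spacelike separation. The laboratories may share any apparatus prepared in advance, and may compare records afterwards.

Two of the paradoxes in Rohrlich's review [1] bear on such measurements. In the third, Landau and Peierls [2] find an instantaneous measurement impossible, but only because their model of the apparatus is too narrow. In the sixth, the collapse of an extended state seems to conflict with relativity. The review states no general theorem, and it leaves unanswered the question that joins the two: which collapses can an instantaneous measurement produce, if no apparatus is excluded?

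Partial answers are known. Aharonov, Albert and Vaidman [3] showed how to measure sums and modular sums of distant variables. Popescu and Vaidman [4] settled the case of nondegenerate observables of two spins. Beckman, Gottesman, Nielsen and Preskill [5] showed that stabilizer measurements are possible, and that some collapses are impossible even though they would carry no signal. The strongest classification known to us is Younis's [6], which proves a conjecture of Akibue and Miyazaki. It covers exact measurements of nondegenerate observables in two laboratories. (Measurements that may demolish the state pose a different problem [7].)

Below we answer the question for every observable of a finite-dimensional system, with any degeneracy and any number of laboratories. The answer is a selection rule for a finite group. We make it explicit for two laboratories, for nondegenerate observables and for spin-1/2 particles. We then show that no algorithm can test it in general.

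Let the system have Hilbert space $H=H_1\otimes\cdots\otimes H_n$, of finite dimension, and let $B(H_i)$ denote the operators on $H_i$. An observable with eigenspaces $E_k$ and projectors $P_k$ defines the collapse
$$
\mathcal C(\rho)=\sum_k P_k\rho P_k .
$$
An *apparatus* consists of a Hilbert space $K$, a unit vector $\psi\in K$, mutually commuting von Neumann algebras $M_1,\dots,M_n$ on $K$, and unitaries $V_i\in B(H_i)\otimes M_i$. With $V=V_1\cdots V_n$, it produces the channel
$$
\rho\mapsto \mathrm{Tr}_K\,V(\rho\otimes|\psi\rangle\langle\psi|)V^\dagger .
$$
The $V_i$ commute, so all Lorentz frames agree on this channel. The apparatus is *ordinary* if $K=K_1\otimes\cdots\otimes K_n$ and $M_i=B(K_i)$, where the $K_i$ may be infinite-dimensional. By purification and unitary dilation, ordinary apparatus covers all local operations on all shared states.

Observables then fall into three classes. An observable is *localizable* [5] if an ordinary apparatus produces $\mathcal C$. It is *approximable* if $\mathcal C$ is a limit of channels so produced; this class contains the first. Otherwise it is *impossible*. Items 1–4 below state and prove the general theorem, and items 5–7 draw its consequences.

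&nbsp;

**1.** Consider the modular sum $x+y \bmod N$ of two distant variables [3]. Alice's operator $|x\rangle\langle x'|$ shifts this sum by $x-x'$, whatever Bob's variable may be. Such operators span all of her operators. We generalize this property.

A *grading* of $B(H_i)$ by a group $G_i$ is a decomposition $B(H_i)=\bigoplus_{g\in G_i}B_i(g)$ into subspaces, orthogonal with respect to $\mathrm{Tr}\,X^\dagger Y$, such that
$$
B_i(g)B_i(h)\subset B_i(gh),\qquad B_i(g)^\dagger=B_i(g^{-1}).
$$
An operator in $B_i(g)$ has *charge* $g$. The identity operator has the neutral charge $e$. Indeed, its component $1_e$ satisfies $1_eX=X$ for every $X$ of definite charge, hence for every $X$.

A *selection rule* for an observable consists of a grading in each laboratory, a set $\Omega$ on which $G=G_1\times\cdots\times G_n$ acts, and distinct labels $\omega_k\in\Omega$ for the eigenspaces, such that
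$$
X\in B_i(g)\ \text{ and }\ P_lXP_k\ne0\quad\Longrightarrow\quad \omega_l=g\,\omega_k . \tag{1}
$$
The groups need not be abelian, and not every point of $\Omega$ need be a label.

**Theorem.**

*(a) An observable is localizable if and only if it has a selection rule with finite groups. In that case a finite-dimensional ordinary apparatus performs the ideal measurement exactly, and leaves local classical records that together determine the result.*

*(b) Some apparatus, ordinary or not, produces $\mathcal C$ if and only if the observable has a selection rule. Every approximable observable has one.*

*(c) In (a) and (b), the rule can be chosen so that for all eigenvectors $\phi,\chi$, the partial trace of $|\chi\rangle\langle\phi|$ down to any one laboratory has a definite charge.*

By (a), infinite-dimensional ordinary apparatus is never needed for an exact measurement. Nor is there any difference between producing the collapse, as required in [5], and producing it together with classical records, as required in [6].

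&nbsp;

**2.** We first build an apparatus from a selection rule. Products of local operators of definite charge span $B(H)$. By (1), all labels therefore lie in one orbit, and we may take $\Omega$ to be that orbit.

We need a unitary representation $\lambda$ of $G$, and orthonormal vectors $\psi_\omega$ with $\lambda(g)\psi_\omega=\psi_{g\omega}$. For arbitrary groups, take the permutation representation on $\ell^2(\Omega)$ and let $\lambda(G_i)$ generate $M_i$. For finite groups, take instead the left regular representation on $\bigotimes_i\ell^2(G_i)$, with $M_i=B(\ell^2(G_i))$. In this case fix $\omega_*\in\Omega$, and let $\psi_\omega$ be the normalized sum of the basis vectors $|\gamma\rangle$ with $\gamma\omega_*=\omega$.

Define $\delta_i(X)=X\otimes\lambda(g)$ for $X\in B_i(g)$, and extend linearly. The grading makes $\delta_i$ a unital $*$-homomorphism. By (1), the isometry $J\phi=\sum_kP_k\phi\otimes\psi_{\omega_k}$ satisfies
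$$
\delta_i(X)J=JX . \tag{2}
$$

Now add to the apparatus of laboratory $i$ a spare copy $H_i'$ of $H_i$, and include a fixed state of the spare copies in every $\psi_\omega$. In terms of matrix units $e_{pq}$ on $H_i$ and $e'_{pq}$ on $H_i'$, set
$$
S_i=\sum_{p,q}\delta_i(e_{pq})\otimes e'_{qp}.
$$
Multiplying out gives $S_i=S_i^\dagger$, $S_i^2=1$ and $S_ie'_{pq}S_i=\delta_i(e_{pq})$. Let $V_i$ be the swap of $H_i$ with $H_i'$, followed by $S_i$. Then $V_i(X\otimes1)V_i^\dagger=\delta_i(X)$, and (2) becomes
$$
(X\otimes1)\,V^\dagger J=V^\dagger J\,X .
$$
This holds for every local $X$, hence for every $X\in B(H)$. By Schur's lemma, $V^\dagger J\phi=\phi\otimes\psi$ for a unit vector $\psi$ independent of $\phi$. With $\psi$ as the initial state,
$$
V(\phi\otimes\psi)=\sum_kP_k\phi\otimes\psi_{\omega_k},
$$
so the apparatus produces $\mathcal C$.

For finite groups, this apparatus is ordinary and finite-dimensional. Let each laboratory read its register $\ell^2(G_i)$, obtaining $\gamma_i$. The Kraus operator of the joint record $\gamma=(\gamma_1,\dots,\gamma_n)$ is proportional to the projector $P_k$ with $\omega_k=\gamma\omega_*$. This proves the "if" parts of the theorem and the claim about records.

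&nbsp;

**3.** Conversely, we extract a selection rule from any apparatus that produces $\mathcal C$.

This will cover approximable observables too. Given a sequence of apparatus whose channels tend to $\mathcal C$, form the ultraproduct of their Hilbert spaces. The matrix entries of the $V_i$ are contractions, so they define operators there. Unitarity persists, as do the commutation relations among the entries and their adjoints. The matrix elements of a channel are expectation values of fixed polynomials in these operators, so the limiting apparatus produces $\mathcal C$ exactly.

Suppose, then, that an apparatus produces $\mathcal C$. Every Kraus operator of $\mathcal C$ is a linear combination of the $P_k$, so
$$
J\phi\equiv V(\phi\otimes\psi)=\sum_kP_k\phi\otimes\psi_k
$$
for some vectors $\psi_k$. They are orthonormal because the channel is $\mathcal C$. Single out one laboratory $A$, with algebra $M$, and call the others together $B$. Then $V=V_AV_B$, with $V_B\in B(H_B)\otimes M'$, where $M'$ is the commutant of $M$.

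*What one laboratory learns.* Each $\psi_k$ defines a state $m\mapsto\langle\psi_k|m|\psi_k\rangle$ on $M$. Number the distinct states $s_0,\dots,s_{N-1}$, and let $a(k)$ be the number belonging to $\psi_k$. For $m\in M$,
$$
\sum_k s_{a(k)}(m)P_k=J^\dagger mJ=\langle\psi|V_A^\dagger mV_A|\psi\rangle ,
$$
and the right side acts on $H_A$ alone. The algebra generated by these operators contains the projectors
$$
Q_a=\sum_{k:\,a(k)=a}P_k ,
$$
so the $Q_a$ also act on $H_A$ alone. The same argument applies to $M'$ and $H_B$. Thus, if $\psi_k$ and $\psi_l$ define different states on $M'$, then $E_k$ and $E_l$ have orthogonal supports in $H_B$.

Let $\pi_a\in M$ be the support of $s_a$, the smallest projector with $s_a(\pi_a)=1$. Whenever $a(k)=a$, it projects onto the closure of $M'\psi_k$.

*Local operators that shift the result.* Take $\phi\in E_k$ and $\chi\in E_l$, and suppose that
$$
X=\mathrm{Tr}_B|\chi\rangle\langle\phi|\ne0 . \tag{3}
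$$
Operators of this form span $B(H_A)$. With $a=a(k)$ and $b=a(l)$, we have $X=Q_bXQ_a$.

Since $X\neq0$, the supports of $\phi$ and $\chi$ in $H_B$ are not orthogonal. Hence $\psi_k$ and $\psi_l$ define the same state on $M'$, and the map $m'\psi_k\mapsto m'\psi_l$ is isometric. Extend it by zero on the orthogonal complement of $M'\psi_k$. The resulting operator $w$ commutes with $M'$, so
$$
w\in M,\qquad w^\dagger w=\pi_a,\qquad ww^\dagger=\pi_b, \tag{4}
$$
and $w\psi_k=\psi_l$. We claim that this one $w$ describes the effect of $X$ on *every* eigenspace:
$$
JX=(X\otimes w)J . \tag{5}
$$

To prove (5), let $s$ be the state of $\psi$ on $M$. Define functionals $\tau=\mathrm{Tr}\otimes s$ and $\tau_a=\mathrm{Tr}\otimes s_a$ on $B(H_A)\otimes M$. Any $Z$ in this algebra commutes with $V_B$, so
$$
\langle\phi\otimes\psi|V_A^\dagger ZV_A|\chi\otimes\psi\rangle=\langle\phi\otimes\psi_k|Z|\chi\otimes\psi_l\rangle . \tag{6}
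$$
In terms of the functionals, this says
$$
\tau(V_A^\dagger ZV_AX)=\tau_a\big(Z(X\otimes w)\big). \tag{7}
$$
Equation (6) holds for any pair of eigenvectors. Take the two equal, sum over an orthonormal eigenbasis of $Q_aH$, and divide by $\dim H_B$:
$$
\tau(V_A^\dagger ZV_AQ_a)=\tau_a(ZQ_a). \tag{8}
$$
Write $\delta(X)=V_AXV_A^\dagger$, so that $\delta(X)J=JX$. Replace $Z$ by $Z\delta(X)$ in (8). Since $XQ_a=X$, the left side becomes the left side of (7). Therefore
$$
\tau_a(ZD)=0\ \text{ for all } Z,\qquad\text{where } D=\delta(X)Q_a-X\otimes w .
$$
Choosing $Z=D^\dagger$ shows that each matrix entry of $D$ annihilates every $\psi_j$ with $a(j)=a$. This proves (5) on the eigenspaces $E_j$ with $a(j)=a$. On the other eigenspaces $X$ vanishes, and so do both sides of (5).

*Types.* For any $w$ obeying (4), say that $X\in B(H_A)$ has *type* $(b,w,a)$ if $X=Q_bXQ_a$ and (5) holds. Equivalently, for all $k$ and $l$,
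$$
P_lXP_k\neq0\quad\Longrightarrow\quad a(k)=a,\quad a(l)=b,\quad \psi_l=w\psi_k . \tag{9}
$$
The operators of one type form a subspace, and we have shown that these subspaces span $B(H_A)$. By (9), if $X$ has type $(b,w,a)$, then $X^\dagger$ has type $(a,w^\dagger,b)$. If also $Y$ has type $(c,w',b')$, then $YX$ vanishes for $b'\neq b$ and has type $(c,w'w,a)$ for $b'=b$.

Different types are orthogonal. For if $\mathrm{Tr}\,X^\dagger Y\ne0$, then $P_lXP_k$ and $P_lYP_k$ are both nonzero for some $k,l$. The two types then share $a$ and $b$, and their partial isometries agree on $\psi_k$. They therefore agree on $M'\psi_k$, and by (4) they are equal.

*From types to charges.* For each $a$, the space $Q_aB(H_A)Q_0$ contains a nonzero operator of some type $(a,\iota_a,0)$. Fix one such $\iota_a$. Let $\mathcal U$ be the unitary group of $\pi_0M\pi_0$, and give the type $(b,w,a)$ the charge
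$$
g=(\iota_b^\dagger w\,\iota_a,\ b-a)\ \in\ \mathcal U\times\mathbb Z_N . \tag{10}
$$
Since $\iota_b\iota_b^\dagger=\pi_b$, charges multiply under products and invert under adjoints. Adding together the subspaces of equal charge gives a grading.

Do this in every laboratory, and label $E_k$ by
$$
\omega_k=\big(\eta_k;\,a_1(k),\dots,a_n(k)\big),\qquad \eta_k=\prod_i\big(\iota^{(i)}_{a_i(k)}\big)^\dagger\,\psi_k . \tag{11}
$$
Here $\Omega$ is the range of $\prod_i\pi_0^{(i)}$, times $\mathbb Z_{N_1}\times\cdots\times\mathbb Z_{N_n}$. The groups $\mathcal U_i\times\mathbb Z_{N_i}$ act on it by multiplication and addition, and their actions commute. The labels are distinct, because $\omega_k$ determines $\psi_k$.

Finally, let $X$ have type $(b,w,a)$ in laboratory $i$, and let $P_lXP_k\ne0$. For $j\neq i$, $X$ commutes with the projectors $Q$ of laboratory $j$, so $a_j(l)=a_j(k)$. Together with (9), this gives $\eta_l=\iota_b^\dagger w\iota_a\eta_k$ and hence $\omega_l=g\omega_k$. This is (1). The operators (3) have definite charges, so we have proved (b) and the corresponding part of (c).

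&nbsp;

**4.** It remains to make the groups finite when the apparatus is ordinary. We may take each $G_i$ to be generated by the finitely many charges that occur. A homomorphism from $G_i$ to another group yields a coarser grading, in which operators of definite charge still have definite charge. So we need only pass to finite groups while keeping the relations $\omega_l=g\omega_k$ and keeping the labels distinct.

For an ordinary apparatus the states $s_a$ are density operators, and $\psi_l=w\psi_k$ implies $s_b=ws_aw^\dagger$. In particular $s_a=\iota_as_0\iota_a^\dagger$. Hence every $u=\iota_b^\dagger w\iota_a$ that occurs in (10) commutes with $s_0$.

In laboratory $i$, let $\Pi_i$ be the spectral projector of $s_0$ for eigenvalues at least $\epsilon>0$. It has finite rank $r_i$ and commutes with each $u$. Restrict each $u$ to the range of $\Pi_i$, and replace $\eta_k$ by $(\Pi_1\otimes\cdots\otimes\Pi_n)\eta_k$. The relations persist. As $\epsilon\to0$ the new vectors tend to the old ones, so the labels remain distinct for small $\epsilon$.

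We now have finitely many finite matrices and vectors, and we can apply an argument due to Mal'cev [8]. Let $R$ be the unital subring of $\mathbb C$ generated by

- the entries of the $u$ and of their inverses,
- the coordinates of the $\eta_k$, and
- the reciprocals of all nonzero coordinates of the differences $\eta_k-\eta_l$.

The quotient of a finitely generated commutative ring by a maximal ideal is a finite field. Reduce everything to such a quotient $\mathbb F$ of $R$. The charges now lie in the finite groups $GL_{r_i}(\mathbb F)\times\mathbb Z_{N_i}$, and the relations persist. Distinct vectors $\eta_k$ remain distinct, because invertible elements of $R$ have nonzero images. This completes the proof of the theorem.

&nbsp;

**5.** The theorem has an explicit form for two laboratories. Following Knill [9], call $d^2$ unitaries $U_t$ on $\mathbb C^d$, indexed by a group $T$, a *nice error basis* if $U_e=1$, $U_sU_t\propto U_{st}$, and $\mathrm{Tr}\,U_t=0$ for $t\ne e$. The Pauli matrices are an example. Let $\Phi=\sum_j|jj\rangle/\sqrt d$.

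*An observable of two laboratories is localizable if and only if it has the following form, up to local unitaries. There are a finite group $\Gamma$, a subgroup $T$ indexing a nice error basis on $\mathbb C^d$, and elements $g_1,\dots,g_q,h_1,\dots,h_{q'}$ of $\Gamma$, with $H_1=\mathbb C^q\otimes\mathbb C^d$ and $H_2=\mathbb C^{q'}\otimes\mathbb C^d$. The vectors*
$$
|x,y\rangle\otimes(U_t\otimes1)\Phi \tag{12}
$$
*are eigenvectors, and two of them share an eigenvalue exactly when they share the product $g_x\,t\,h_y$.*

For $d=1$ and cyclic $\Gamma$ we recover the modular sums of [3]. When all the products are distinct we recover the classification in [6].

For the proof we need a normal form for gradings. It is a unitary version of a theorem of Bahturin, Sehgal and Zaicev [10], and has a short derivation. The space $B_i(e)$ is a unital $*$-algebra. Choose minimal projectors $p_1,\dots,p_q$ in it that sum to 1. A nonzero $X\in p_xB_i(g)p_1$ has $X^\dagger X\in p_1B_i(e)p_1=\mathbb Cp_1$, and likewise $XX^\dagger\in\mathbb Cp_x$. It is thus proportional to a unitary map from the range of $p_1$ onto the range of $p_x$. For each $x$ such a map exists, with some charge $g_x$; for $x=1$ we take $p_1$ itself. These maps identify $H_i$ with $\mathbb C^q\otimes\mathbb C^d$.

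Any $X,Y\in p_1B_i(t)p_1$ have $X^\dagger Y\in\mathbb Cp_1$. So this space is either zero or spanned by one unitary $U_t$ on $\mathbb C^d$. The $t$ that occur form a subgroup $T$. The $U_t$ are orthogonal and span the $d\times d$ matrices, so they form a nice error basis. We conclude that
$$
|x\rangle\langle x'|\otimes U_t\quad\text{has charge}\quad g_x\,t\,g_{x'}^{-1}. \tag{13}
$$

Now let $n=2$ and return to item 4. The reduced states of each $\eta_k$ in (11) are the states $s_0$ of the two laboratories. By the Schmidt decomposition, $r_1=r_2=r$, and the truncated $\eta_k$ is an invertible $r\times r$ matrix. Adjoin the numbers $1/\det\eta_k$ to $R$. After reduction, the labels lie in the finite group
$$
\Gamma=GL_r(\mathbb F)\times\mathbb Z_{N_1}\times\mathbb Z_{N_2}.
$$
Alice's $u$ acts as $\eta\mapsto u\eta$, and Bob's as $\eta\mapsto\eta u^{\mathsf T}$. We may therefore take $G_1=G_2=\Omega=\Gamma$, with the action $\omega\mapsto g\omega h^{-1}$.

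Put both gradings in the form (13), with dimensions $d$ and $d'$. Projectors of neutral charge commute with the $P_k$. Hence the block $x=y=1$ contains a unit eigenvector $\phi_0$, with some label $\omega_0$. The vectors $(U_t\otimes1)\phi_0$ have distinct labels $t\omega_0$, so they are orthogonal. Alice's reduced state on $\mathbb C^d$ is therefore orthogonal to every $U_t$ with $t\ne e$, and is maximally mixed. The same holds for Bob. Thus $d=d'$, and $\phi_0=\Phi$ in a suitable basis for Bob.

The vectors (12) now form an orthonormal eigenbasis. Their labels are $g_xt\omega_0\tilde h_y^{-1}$, where $\tilde h_y$ is the charge of Bob's $|y\rangle\langle1|\otimes1$. Setting $h_y=\omega_0\tilde h_y^{-1}$ gives the stated form.

Conversely, given that form, grade Alice's operators by (13). Give Bob's $|y\rangle\langle y'|\otimes\overline{U}_s$ the charge $h_y^{-1}s\,h_{y'}$. Since $(U_t\otimes\overline U_s)\Phi\propto(U_{ts^{-1}}\otimes1)\Phi$, the labels $g_xth_y$ obey (1), and the observable is localizable.

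&nbsp;

**6.** For any number of laboratories, we can solve the selection rule in two cases. In both, allowing an arbitrarily small error gains nothing.

*A nondegenerate observable is approximable if and only if it is localizable, and this holds if and only if each laboratory has a nice error basis that permutes the eigenvectors up to phases. One copy of an eigenvector and one copy of its complex conjugate then suffice as the shared state.*

Suppose the observable is approximable. Take a selection rule from (b), and put each grading in the form (13). Each $p_x$ preserves the one-dimensional eigenspaces, so each eigenvector has a definite $x$ in each laboratory. Let $W$ run over the $q^2$ products of powers of the shift and clock operators on $\mathbb C^q$. The operators $W\otimes U_t$ form a nice error basis on $H_i$. On a given eigenvector, each acts as a phase times one of the operators (13). By (1), it yields another eigenvector.

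For the converse we extend the known scheme for the Bell measurement [11]. Let $U^{(i)}_{t}$ be the local error bases, and let the laboratories share $\overline{\phi}_0\otimes\phi_0$, where $\phi_0$ is a unit eigenvector. Laboratory $i$ measures its part of the system, together with its part of $\overline\phi_0$, in the basis $(U^{(i)}_{t}\otimes1)\Phi$. On obtaining $t_i$, it applies $U^{(i)}_{t_i}$ to its part of $\phi_0$ and swaps that part into the system. With $U=\bigotimes_iU^{(i)}_{t_i}$, the Kraus operator is
$$
(\dim H)^{-1/2}\;U|\phi_0\rangle\langle\phi_0|U^\dagger .
$$
Each such operator is proportional to some $P_k$. Since probability is conserved, the measurement is the ideal one.

Suppose in addition that every $H_i$ has prime dimension $p$. A group of order $p^2$ is abelian, and $T$ cannot be cyclic because the $U_t$ do not all commute. So two generators commute up to a primitive $p$th root of unity, and the error basis is the generalized Pauli basis up to phases and a change of basis. With $D=\dim H$, the $D^2$ Pauli strings permute the $D$ eigenvectors. They do so transitively, since they span $B(H)$. Hence $D$ of them fix $\phi_0$ up to phase, and these commute. Conversely, Pauli strings permute any stabilizer basis. Thus *in prime local dimension, the localizable eigenbases are exactly the stabilizer bases, up to local unitaries.* This extends the two-spin result of [4] to any number of particles.

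The second case allows any degeneracy.

*Let each laboratory hold one spin-1/2. An observable is approximable if and only if it is localizable, and this holds if and only if its eigenspaces are the joint eigenspaces of commuting product unitaries $u_1\otimes\cdots\otimes u_n$.*

Again take a selection rule from (b). In (13), either $(q,d)=(2,1)$ and the charges generate a cyclic group, or $(q,d)=(1,2)$ and they form a group of order four. So we may take $G$ abelian. The labels lie in one orbit, which we identify with a quotient group $G/S$. For a character $\xi$ of $G/S$, put
$$
W_\xi=\sum_k\xi(\omega_k)P_k .
$$
By (1), $W_\xi XW_\xi^\dagger=\xi(g)X$ for $X\in B_i(g)$. Conjugation by $W_\xi$ therefore restricts to a $*$-automorphism of each $B(H_i)$, which some unitary $u_i$ implements. Hence $W_\xi\propto u_1\otimes\cdots\otimes u_n$. Characters separate points, so the joint eigenspaces of the $W_\xi$ are the $E_k$.

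Conversely, the closure of the group generated by commuting product unitaries is a compact abelian group of product unitaries. Averaging conjugation over this group gives $\mathcal C$. By Carathéodory's theorem the average is a finite mixture, which the laboratories can apply using shared random numbers.

A product unitary is the exponential of a sum of local variables. So for spins, commuting modular sums of the kind found in [3] exhaust the instantaneous ideal measurements.

&nbsp;

**7.** One might hope for an equally simple test in general. There is none, even for a function $f(x,y)$ of one finite-valued variable of Alice's and one of Bob's. Such an observable is specified by a finite table.

*No algorithm decides from its table whether $f(x,y)$ is localizable, and none decides whether it is approximable. Some tables are approximable but not localizable. No computable function of the size of a localizable table bounds the dimension of the apparatus that it needs.*

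Mandrysch, Simmons and Navascués [12] have proved an undecidability theorem for field-theoretic channels built from Bell correlations; here the channels are ideal measurements. The reduction from word problems to partial multiplication tables goes back to Evans, and was used for finite groups by Hirsch and Jackson [13]. Slofstra [14] used group presentations to similar effect for nonlocal games.

We quote two facts. Slobodskoi [15] gave a finitely presented group for which no algorithm decides whether a word is trivial in every finite quotient. Kharlampovich [16] gave a finitely presented solvable group for which no algorithm decides whether a word is trivial.

Let $\Lambda$ be a finitely presented group and $z$ a word. Add generators for the identity, for inverses, and for the initial segments of $z$ and of the relators. This yields, effectively, a finite presentation on a set $F$ that contains $z$ and a symbol $o$ for the identity, with all relations of the form $xy=v$. Call a table $f$ on $F\times F$ *admissible* if

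- $f(x,o)=f(o,x)$ for all $x$,
- $f(x,y)=f(v,o)$ for each relation $xy=v$, and
- $f(z,o)\neq f(o,o)$.

Up to renaming of values there are finitely many admissible tables, and we can list them.

Suppose an admissible table has a selection rule obeying (c). Then Alice's $|x\rangle\langle o|$ has a definite charge $g_x$, and Bob's $|y\rangle\langle o|$ has a definite charge $h_y$. The charges $g_o$ and $h_o$ are neutral, since they belong to projectors. If $\omega$ labels $|o,o\rangle$, then $g_xh_y\omega$ labels $|x,y\rangle$. Admissibility gives
$$
g_x\omega=h_x\omega,\qquad g_xg_y\omega=g_xh_y\omega=g_v\omega,\qquad g_z\omega\ne\omega .
$$
Let $O$ be the orbit of $\omega$ under the group generated by the $g_x$. Alice's and Bob's actions commute, so the first equation shows that every point of $O$ is $h\omega$ for some $h\in G_2$. The second then shows that $g_xg_y=g_v$ on all of $O$. Thus $\Lambda$ acts on $O$, and $z$ acts nontrivially. By the theorem, an approximable admissible table forces $z\ne e$ in $\Lambda$. A localizable one forces $z\neq e$ in a finite quotient of $\Lambda$.

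Conversely, suppose $z\ne e$ in a finite quotient $\Gamma$. Then the table $f(x,y)=xy\in\Gamma$ is admissible, and it is localizable by item 5. An algorithm for localizability, run on all admissible tables, would therefore contradict Slobodskoi's theorem.

Next let $\Lambda$ be Kharlampovich's group, and let $z\ne e$. The table $f(x,y)=xy\in\Lambda$ is admissible; we show that it is approximable. For a finite set $L\subset\Lambda$, let Alice and Bob share $|L|^{-1/2}\sum_{\gamma\in L}|\gamma,\gamma\rangle$. Controlled on $x$ and $y$, they change it to
$$
\psi_{x,y}=|L|^{-1/2}\sum_{\gamma\in L}|x\gamma,\;y^{-1}\gamma\rangle .
$$
In every term, the first entry times the inverse of the second is $xy$. Hence $\langle\psi_{x',y'}|\psi_{x,y}\rangle$ vanishes if $xy\ne x'y'$, and otherwise equals $|xL\cap x'L|/|L|$. Solvable groups are amenable, so these ratios tend to 1 along a Følner sequence of sets $L$. The channels then tend to $\mathcal C$. Thus some admissible table is approximable exactly when $z\neq e$, and approximability is undecidable.

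In the same group, some $z\ne e$ is trivial in every finite quotient. Otherwise we could solve the word problem by listing, in parallel, the consequences of the relations and the finite quotients. For that $z$, the table just constructed is approximable but not localizable.

Finally, whether an apparatus of given finite dimensions produces $\mathcal C$ is a first-order question about real numbers, and is decidable by Tarski's theorem. A computable bound on the dimensions would therefore make localizability decidable, which it is not.

&nbsp;

Landau and Peierls erred by drawing a general conclusion from one model of measurement. Items 1–4 allow every apparatus whose separated parts commute. With ordinary apparatus, a collapse can be produced instantaneously exactly when local operators shift the measured quantity according to a finite group. For two laboratories, that quantity is always a product $g_x\,t\,h_y$ of two local variables and one Bell-type variable.

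Two questions remain open here. We have treated only systems of finite dimension, although the apparatus is unrestricted. And outside the cases of item 6 we have not characterized the approximable observables exactly. They all have selection rules, and they strictly include those whose rules use finite groups; we have not determined which infinite groups can occur.

&nbsp;

**References**

[1] D. Rohrlich, "Errors and paradoxes in quantum mechanics", arXiv preprint (August 2007).

[2] L. Landau and R. Peierls, "Erweiterung des Unbestimmtheitsprinzips für die relativistische Quantentheorie", *Z. Phys.* **69**, 56 (1931).

[3] Y. Aharonov and D. Z. Albert, *Phys. Rev.* **D24**, 359 (1981); Y. Aharonov, D. Z. Albert and L. Vaidman, "Measurement process in relativistic quantum theory", *Phys. Rev.* **D34**, 1805 (1986).

[4] S. Popescu and L. Vaidman, "Causality constraints on nonlocal quantum measurements", *Phys. Rev.* **A49**, 4331 (1994).

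[5] D. Beckman, D. Gottesman, M. A. Nielsen and J. Preskill, "Causal and localizable quantum operations", *Phys. Rev.* **A64**, 052309 (2001).

[6] A. Younis, "Localizable bipartite rank-one ideal measurements have a block-replicated nice-Bell structure", arXiv:2609.22181 (2026). The conjecture and the matching protocol are credited there to Akibue and Miyazaki (2026).

[7] L. Vaidman, "Instantaneous measurement of nonlocal variables", *Phys. Rev. Lett.* **90**, 010402 (2003); M. Folkertsma, D. Grinko, G. Muuss and F. Speelman, "Perfect non-local quantum computation is impossible", arXiv:2609.40228 (2026).

[8] A. I. Mal'cev, "On isomorphic matrix representations of infinite groups", *Mat. Sbornik* **8**, 405 (1940).

[9] E. Knill, "Group representations, error bases and quantum codes", arXiv:quant-ph/9608049 (1996).

[10] Yu. A. Bahturin, S. K. Sehgal and M. V. Zaicev, "Group gradings on associative algebras", *J. Algebra* **241**, 677 (2001); Yu. A. Bahturin and M. V. Zaicev, "Group gradings on matrix algebras", *Canad. Math. Bull.* **45**, 499 (2002).

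[11] See N. Gisin and F. Del Santo, "Towards a measurement theory in QFT: 'Impossible' quantum measurements are possible but not ideal", arXiv:2311.13644 (2023).

[12] J. Mandrysch, R. Simmons and M. Navascués, "Causality and realizability of local operations in quantum field theory", arXiv:2607.12976 (2026).

[13] T. Evans, "Embeddability and the word problem", *J. London Math. Soc.* **28**, 76 (1953); R. Hirsch and M. Jackson, "Undecidability of representability as binary relations", *J. Symb. Logic* **77**, 1211 (2012).

[14] W. Slofstra, "The set of quantum correlations is not closed", *Forum Math. Pi* **7**, e1 (2019).

[15] A. M. Slobodskoi, "Undecidability of the universal theory of finite groups", *Algebra i Logika* **20**, 207 (1981); for the form used here, see M. R. Bridson and H. Wilton, "The triviality problem for profinite completions", *Invent. Math.* **202**, 839 (2015).

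[16] O. G. Kharlampovich, "A finitely presented solvable group with unsolvable word problem", *Izv. Akad. Nauk SSSR Ser. Mat.* **45**, 852 (1981).
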